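\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\LL{\mathcal L}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Analyticity with arbitrary coefficients]{Analyticity and loss of derivatives with arbitrary analytic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We replace the monomial in Kohn's sum of squares of complex vector fields by an arbitrary real analytic function of $z,\bar z$. The resulting operator is analytic hypoelliptic if and only if the zeros of this function are isolated. We also treat non-radial homogeneous models of finite type.
\end{abstract}
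\maketitle

\section{Introduction}

Kohn \cite{K} discovered that the sum of squares
$$LL^*+(\bar z^kL)^*(\bar z^kL),\qquad L=\frac{\partial}{\partial z}+i\bar z\frac{\partial}{\partial t},$$
is hypoelliptic on $\C\times\R$ although it loses $k-1$ derivatives. Derridj and Tartakoff \cite{DT} showed that it is analytic hypoelliptic: a distribution is real analytic on every open set on which its image is.

Here we determine exactly which functions may take the place of $\bar z^k$. Let $g_j(z,\bar z)$ be finitely many real analytic functions and put $a=\sum|g_j|^2$. Then $LL^*+\sum(g_jL)^*(g_jL)$ equals
\begin{equation}\label{P}
P=LL^*+L^*aL=-L\bar L-\bar L\,a\,L .
\end{equation}

\begin{theorem}\label{main}
Let $a\ge0$ be real analytic in an open set $\Omega\subset\C$. Then $P$ is analytic hypoelliptic in $\Omega\times\R$ if and only if every zero of $a$ is isolated.

If $z_0$ is a non-isolated zero, then every neighborhood of $(z_0,0)$ contains an open set carrying a smooth function $u$ such that $Pu$ is analytic and $u$ belongs to no Gevrey class $G^s$ with $s<2$.
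\end{theorem}

No homogeneity or nondegeneracy is assumed. For example, with $z=x+iy$, the coefficient $g=y(y-x^2)(y-x^3)+ix^N$ gives an analytic hypoelliptic operator for every $N$, while $g=y(y-x^2)(y-x^3)$ does not.

The closest earlier results keep the coefficient $a=|z|^{2k}$ and change the vector field to
\begin{equation}\label{Lphi}
L=\partial_z+i\phi_z\partial_t .
\end{equation}
Tartakoff \cite{Ta2} treated $\phi=|z|^{2m}/m$. Bove, Derridj, Kohn and Tartakoff \cite{BDKT} allowed certain $\phi$ for which $\Delta\phi$ is $|z|^{2m-2}$ times a positive function. Chinni \cite{Chi} studied Kohn's operator with the FBI transform. For a model in two variables, Mughetti \cite{Mu} studied $C^\infty$ hypoellipticity with a general analytic coefficient. Bove, Mughetti and Tartakoff \cite{BMT} showed, again in two variables, that a coefficient depending on $t$ can destroy analytic hypoellipticity even though its zero is isolated.

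Our second result removes the rotational symmetry from the finite type models.

\begin{theorem}\label{finite}
Let $\phi$ be a real homogeneous polynomial in $x,y$ of degree $2m$, with $\Delta\phi>0$ for $z\ne0$. Let the $g_j$ be homogeneous polynomials in $x,y$, of arbitrary degrees, with no common zero in $\R^2\setminus\{0\}$. Then the operator \eqref{P}, with $L$ as in \eqref{Lphi} and $a=\sum|g_j|^2$, is analytic hypoelliptic.
\end{theorem}

This contains the theorem of \cite{Ta2} and the model case of \cite{BDKT}. It does not cover the non-homogeneous $\phi$ of \cite{BDKT}.

The proofs in \cite{DT,Ta2,BDKT} localize high powers of $\partial_t$. We instead let the frequency $\tau$ dual to $t$ become complex. Modulo exponentially small errors, $P$ reduces to an ordinary differential operator whose characteristic roots are close to the Puiseux roots of $a$. For real $\tau$ this operator inherits an {\it a priori} estimate from the positivity of $a$. A complex $\tau$ is not a small perturbation, since different roots acquire different exponential factors. We therefore decouple each pair of roots exactly, from the point where they separate. The exponential factors can then be conjugated away.

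Several ingredients are classical. Reduction to the characteristic manifold is used in \cite{Sj1,PP,ABT}, and Weierstrass division of operators in \cite{SKK}. The decoupling is a multi-scale form of Sibuya's block diagonalization \cite{W}. For the role of complex frequencies in analytic hypoellipticity see \cite{Chr}. Theorem \ref{finite} uses complex dilation; its counterpart for real vector fields is due to Grigis and Sj\"ostrand \cite{GS}.

\section{Preliminary observations}

Throughout, $\lambda$ is a large parameter and $\mu=\sqrt\lambda$. The positive constants $C,c$ do not depend on $\lambda$, and $f\lesssim g$ means $f\le C\lambda^Cg$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

We begin by locating the possible singularities, using M\'etivier's theorem \cite{Me} (see also \cite{Tr,Ta1}). Suppose that near a covector $\varrho$ the principal symbol of a second order analytic operator $P$ vanishes exactly to order two on a symplectic analytic manifold. Suppose also that the localized operator at $\varrho$ is injective on the Schwartz space. Then $\varrho\notin WF_a(Pu)$ implies $\varrho\notin WF_a(u)$.

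Our $P$ has two characteristic rays over each point, and over $z=0$ they are $\pm dt$. Where $\Delta\phi>0$ the characteristic manifold is symplectic and the principal symbol vanishes on it exactly to order two. Up to a positive factor, the localized operator has eigenvalues $j+(j+1)a(z)$ on the ray $\tau>0$ and $j+1+ja(z)$ on the ray $\tau<0$, where $j=0,1,\dots$. So if $Pu$ is analytic, then $u$ is analytic wherever $a\,\Delta\phi\ne0$. In Theorem \ref{main}, only the ray $\tau>0$ over the zeros of $a$ remains.

Next we need a way to measure analyticity in $t$ that tolerates multipliers depending on $\tau$. Given $t_0>0$ and $0<\epsilon<1/4$, put
$$M=t_0\epsilon\lambda,\qquad G(\tau)=e^{-t_0(\tau-\lambda)^2/(\epsilon\lambda)},$$
$$R=\{|\re\tau-\lambda|\le\epsilon\lambda,\ |\im\tau|\le\epsilon\lambda/2\},\qquad I=R\cap\R .$$
For $f$ holomorphic near $R$ define the seminorm
$$[f]=\sup\Big\{\Big|\int_I mfG\,d\tau\Big| : m\text{ holomorphic near }R,\ \sup_R|m|\le1\Big\}.$$
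Clearly $[mf]\le[f]\sup_R|m|$ and $[f]\lesssim\sup_I|f|$. For $w\in\mathcal E'(\R^3)$ let $\hat w(\tau)=\int e^{-i\tau t}w\,dt$, a distribution in $z$.

\begin{lemma}\label{good}
Let $Z\subset\C$ be compact and let $w\in\mathcal E'$ be analytic near $Z\times[-t_0,t_0]$. There is $d$ such that, for all small $\epsilon$,
$$[\langle\hat w,k\rangle]\lesssim e^{-M/4}\sup_{\tau\in R}\|k(\cdot,\tau)\|_{C^d}$$
for every smooth $k(z,\tau)$ supported in $z\in Z$ and holomorphic in $\tau$ near $R$.
\end{lemma}

\begin{proof}
Normalize the supremum to be $1$. Cut the $t$ integral at $\pm t_0$ and push the middle part down to $\im t=-\delta$, with $\delta>0$ small and fixed. The horizontal segment contributes $O(e^{-\delta\lambda/2})$ on $I$, which is $O(e^{-M/4})$ for small $\epsilon$.

The part $\pm t>t_0$, together with the vertical segment at $\pm t_0$, contributes a holomorphic function $f_\pm$. It satisfies $|f_\pm|\lesssim e^{-t_0|\im\tau|}$ on the half of $R$ where $\pm\im\tau\le0$. In $\int_Imf_\pm G\,d\tau$, replace $I$ by the other three sides of that half. Writing $\tau=\lambda+\epsilon\lambda(\sigma_1+i\sigma_2)$, we have on those sides
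$$|G|e^{-t_0|\im\tau|}=e^{-M(\sigma_1^2-\sigma_2^2+|\sigma_2|)}\le e^{-M/4}.\qedhere$$
\end{proof}

\begin{lemma}\label{fbi}
Let $w\in\mathcal E'$, let $\chi\in C_0^\infty(\R^2)$ equal $1$ near $0$, and put
$$\Theta=\exp\lambda(-\kappa_1x^2-\kappa_2y^2+\omega_1x+\omega_2y).$$
Suppose that for some $t_0,\epsilon,\kappa_1,\kappa_2>0$ we have $[\langle\hat w,\chi\Theta\rangle]\le Ce^{-c\lambda}$, uniformly for $\omega\in\C^2$ near $0$. Then $(0,dt)\notin WF_a(w)$.
\end{lemma}

\begin{proof}
Take $m=e^{\beta(\tau-\lambda)}$ with $\beta\in\C$ small. Extending the integral from $I$ to $\R$ makes an error $\lesssim e^{-M/2}$ when $\beta,\omega$ are small. Evaluating the Gaussian integral in $\tau$, we find that
$$\big\langle w,\ \chi\,\Theta\exp\big(-i\lambda t-\epsilon\lambda(t^2+2i\beta t)/(4t_0)\big)\big\rangle$$
decays exponentially, uniformly for $(\omega,\beta)$ near $0\in\C^3$. This is the FBI criterion for $(0,dt)\notin WF_a(w)$; see \cite[\S6]{Sj2}.
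\end{proof}

\section{Reduction to an ordinary differential operator}\label{red}

In Sections \ref{red}--\ref{nec} we have $\phi=|z|^2$. Heisenberg translations preserve $L$ and translate $z$. Rotations of $z$ multiply $L$ by a constant of modulus one. To study a zero of finite order $n$, we may therefore place it at the origin and assume $\partial_y^na(0)\ne0$. We do not yet assume that it is isolated.

Replace $(x,y,t)$ by $(x,-y,(t-2xy)/4)$, so that $2L=\partial_x+i\partial_y+ix\partial_t$. With $h=1/\tau$, put
$$A=x+h(\partial_x+i\partial_y),\quad A^+=x-h(\partial_x-i\partial_y),\quad H=A^+A+AaA^+ .$$
The transpose of $P$ satisfies
\begin{equation}\label{tr}
{}^tP(e^{-i\tau t}v(x,y))=\tfrac14\tau^2e^{-i\tau t}Hv .
\end{equation}

Introduce a parameter $X$ and set
$$s=x-X,\qquad\eta=y-is,\qquad E=e^{(-s^2/2+iXy)/h}.$$
We regard amplitudes as functions of $(s,\eta,X)$. Put
$$\mathcal D=\partial_s-2i\partial_\eta,\qquad\mathcal S=s-\tfrac h2\mathcal D,\qquad\alpha=a(X+s,\eta+is).$$
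Then $E^{-1}AE=h\partial_s$ and $E^{-1}A^+E=2\mathcal S$, so
\begin{equation}\label{conj}
\frac1{2h}E^{-1}H(BE)=\mathcal S\partial_sB+\partial_s(\alpha\mathcal SB)=\partial_s\big((1+\alpha)\mathcal SB\big)-B .
\end{equation}
Moreover, with $D_X=-i\partial_X$ taken at fixed $x,y$,
\begin{equation}\label{herm}
(hD_X)^jE=\big((\eta+h\partial_\eta)^j1\big)E=\big(e^{h\partial_\eta^2/2}\eta^j\big)E .
\end{equation}

Let $\mathcal B$ be the Banach algebra of series $F=\sum F_{ijl}s^i\eta^jX^l$ with norm $\|F\|=\sum|F_{ijl}|\rho^{i+j}\rho_1^l$, and let $\mathbb D$ be the corresponding polydisc. Write $a(X,\eta)=e\,a_W$, where $e$ is a unit and $a_W$ is the Weierstrass polynomial in $\eta$. For any sufficiently small $\rho$ we can choose $\rho_1\le\rho$ so that
$$e^{\pm1}\in\mathcal B,\qquad\|\alpha\|\le1/4,\qquad\|a_W-\eta^n\|\le\rho^n/2 .$$
By the last inequality and a Neumann series, Weierstrass division by $a(X,\eta)$ is bounded in $\mathcal B$.

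\begin{lemma}\label{wkb}
For $\lambda$ large, $|h|\le2/\lambda$ and $F\in\mathcal B$, there are $B,r\in\mathcal B$, linear in $F$ and holomorphic in $h$, with the following properties. The function $r=r(X,\eta)$ is a polynomial of degree $<n$ in $\eta$, we have $\|B\|+\|r\|\le C\|F\|$, and
$$\frac1{2h}H(BE)=(F-r+\mathcal R)E,\qquad\sup_{\mathbb D/2}|\mathcal R|\le Ce^{-c\lambda}\|F\| .$$
For $F=\eta^n$ the amplitude $B=B^0$ satisfies $|B^0|\ge c$ in a fixed neighborhood of $0$.
\end{lemma}

\begin{proof}
Let $\mathcal MB=s^{-1}\int_0^sB\,ds$, which divides $s^i$ by $i+1$. The map
$$(B,r)\mapsto(1-\mathcal M+\alpha)B+r$$
is an isomorphism onto $\mathcal B$. Indeed, on $s=0$ it reads $a(X,\eta)B|_{s=0}+r$, so division determines $B|_{s=0}$ and $r$. On the series vanishing at $s=0$ we have $\|\mathcal M-\alpha\|\le3/4$, which determines the rest of $B$.

Let $\pi$ discard the terms of degree $>\sigma\lambda$ in $(s,\eta)$, so that $\|h\mathcal D\pi\|\le C\sigma$. Let $\delta_sF=(F-F|_{s=0})/s$. For small fixed $\sigma>0$, a Neumann series solves
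$$(1-\mathcal M+\alpha)B+r=\mathcal MF+\tfrac h2\,\delta_s\big((1+\alpha)\mathcal D\pi B\big).$$
Multiply by $s$, differentiate in $s$, and compare with \eqref{conj}. This gives the identity, with $\mathcal R=-\frac h2\partial_s((1+\alpha)\mathcal D(1-\pi)B)$. On $\frac34\mathbb D$ we have $|(1-\pi)B|\le(3/4)^{\sigma\lambda}\|B\|$, and Cauchy's inequalities bound $\mathcal R$.

Finally, for $F=\eta^n$ and $h=0$ we get $B|_{s=0}=1/e$. For other $h$, $B$ differs from this solution by $O(\sigma)$ in norm.
\end{proof}

For $F=\eta^n$ put $q=e^{-h\partial_\eta^2/2}(\eta^n-r)$, a monic polynomial of degree $n$ in $\eta$. Let $Q=q(X,hD_X)$, with the coefficients written on the left. By \eqref{herm},
\begin{equation}\label{HQ}
\frac1{2h}H(B^0E)=QE+\mathcal RE .
\end{equation}

We next describe $q$ at the scale $1/\mu$. For a polynomial $F(s,\eta,X)$ let
$$\Lambda F=(e^{\mathcal N}F)|_{s=0},\qquad\mathcal N=\tfrac h4\partial_s^2-ih\partial_s\partial_\eta .$$
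Since $e^{\mathcal N}\mathcal S=se^{\mathcal N}$, the map $\Lambda$ annihilates the range of $\mathcal S$ and fixes the polynomials independent of $s$. Also, $F-\Lambda F$ lies in the range of $\mathcal S$. For a polynomial $p(x,y)$ define
$$p^\natural_h(X,\eta)=e^{-h\partial_\eta^2/2}\Lambda\,\partial_s\big(s\,p(X+s,\eta+is)\big).$$

\begin{lemma}\label{blow}
Let $(0,\eta_0,X_0)\in\mathbb D/4$. Let $p$ be the Taylor polynomial of degree $n$ of $(x,y)\mapsto a(X_0+x/\mu,\eta_0+y/\mu)$, and let $|p|$ be the sum of the moduli of its coefficients. Then
$$q(X_0+X/\mu,\eta_0+\eta/\mu)=B^0(0,\eta_0,X_0)\,p^\natural_{\lambda h}(X,\eta)+O(|p|/\mu),$$
uniformly in $X_0,\eta_0$, in $|h|\le2/\lambda$, and for $(X,\eta)$ in bounded subsets of $\C^2$.
\end{lemma}

\begin{proof}
By \eqref{conj} and Lemma \ref{wkb},
$$\eta^n-r=\mathcal S\partial_sB^0+\partial_s(\alpha\mathcal SB^0)-\mathcal R .$$
Center the variables at $(0,\eta_0,X_0)$ and dilate them by $\mu$. The right side keeps its form, with $h$ replaced by $\lambda h$.

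Replace $B^0$, $\alpha$ and the left side by their Taylor polynomials of degree $n$. The error is $O(\mu^{-n-1})$. This is $O(|p|/\mu)$, because $\partial_y^na\ne0$ gives $|p|\ge c\mu^{-n}$. In the term containing $\alpha$ we may also replace $B^0$ by its value at the center, with error $O(|p|/\mu)$. We now have an identity between polynomials of bounded degree, up to coefficients of size $O(|p|/\mu)$. Apply $\Lambda$, which removes the first term on the right, and then $e^{-\lambda h\partial_\eta^2/2}$.
\end{proof}

The positivity of $a$ enters through the following Liouville property.

\begin{lemma}\label{liou}
Let $p\ge0$ be a nonzero polynomial on $\R^2$. Then $p^\natural_1(X,D_X)v=0$ has no nonzero tempered solution. In particular $p_1^\natural\ne0$.
\end{lemma}

\begin{proof}
Take $h=1$, so that $A^+=A^*$. Put $\mathcal U\varphi=\int\varphi(X)E\,dX$ and $\mathcal V=A^*\mathcal U$. These are windowed Fourier transforms with windows $e^{-s^2/2}$ and $2se^{-s^2/2}$. Each preserves Schwartz functions and is a multiple of an isometry $L^2(\R)\to L^2(\R^2)$. Also $\mathcal U^*A^*=0$. The projection $\Pi=c\,\mathcal V\mathcal V^*$ onto the range of $\mathcal V$ has kernel $O(e^{-|z-z'|^2/5})$, by a Gaussian integration.

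Write $Q_p=p_1^\natural(X,D_X)$. The properties of $\Lambda$ and \eqref{herm} give
$$\tfrac12ApA^*E=Q_pE+A^*(F_1E)$$
for some polynomial $F_1$. Integrating against $\varphi(X)$ and applying $\mathcal U^*$, we obtain ${}^tQ_p=c\,\mathcal V^*p\mathcal V$. So if $Q_pv=0$, the function $V=\mathcal V\bar v$ has polynomial growth and satisfies $\Pi V=V$ and $\Pi(pV)=0$. We show that $V=0$.

Let $\tilde p=\sum_\beta|\partial^\beta p|$, so that $0<\tilde p(z)\le C(1+|z-z'|)^C\tilde p(z')$. For $0<\kappa\le1$ put $W=e^{-\kappa|z|}$ and $J=\int\tilde p\,W^2|V|^2<\infty$. We have
$$|W^2(z)-W^2(z')|\le2\kappa|z-z'|e^{|z-z'|}W(z)W(z').$$
Hence Schur's test gives
$$\int pW^2|V|^2=\int pV\,\overline{[W^2,\Pi]V}\le C\kappa J .$$

Let $S$ run over the unit lattice squares. From $V=\Pi V$ we get $\sum_S\sup_S\tilde p\,W^2|V|^2\le CJ$. The normalized translates of $p$ lie in a compact set of nonzero polynomials. So the measure of $S\cap\{p<\delta\tilde p\}$ is at most some $o_\delta$, independent of $S$, which tends to $0$ with $\delta$. Splitting $J$ according to whether $p\ge\delta\tilde p$, we find $J\le C(\kappa/\delta+o_\delta)J$. Choosing $\delta$ and then $\kappa$ small gives $J=0$.
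\end{proof}

\section{The a priori estimate}

Write $a_W=\prod_{j=1}^n(\eta-\xi_j(X))$. On each side of $0$ the roots are convergent Puiseux series in $|X|$, which we number arbitrarily. They are holomorphic in thin sectors about the two half-axes. Since $a$ has order $n$, every branch satisfies $|\xi_j|\le C|X|$ and $|\xi_j'|\le C$ in a punctured disc. On each side,
$$\xi_j-\xi_l=c_{jl}(\pm X)^{\nu_{jl}}(1+o(1)),\qquad c_{jl}\ne0,\quad\nu_{jl}\ge1,$$
unless $\xi_j\equiv\xi_l$, in which case we set $\nu_{jl}=\infty$. Note that $\nu_{jl}\ge\min(\nu_{jk},\nu_{kl})$.

Choose a complex number $c_0$ which is not a real multiple of any $c_{jl}$, and put $\zeta_j=\xi_j+jc_0/\mu$. In sufficiently small fixed sectors,
\begin{equation}\label{sep}
|\zeta_j-\zeta_l|\ge c\big(|\xi_j-\xi_l|+1/\mu\big),\qquad j\ne l .
\end{equation}
On the real axis the $\zeta_j$ are uniformly Lipschitz, also across $0$. Define
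$$\ell_j(X,\eta)=\prod_{k\ne j}(\eta-\zeta_k),\qquad b_j=\frac{q(X,\zeta_j)}{\ell_j(X,\zeta_j)} .$$

When $X$ moves by $O(1/\mu)$, so do the roots. By Cauchy's inequalities, the quantity $|p|$ of Lemma \ref{blow} is thus at most $C\prod_k(|\eta_0-\xi_k(X_0)|+1/\mu)$. That lemma and \eqref{sep} give
\begin{equation}\label{b}
|\mu b_j|\le C,\qquad|\partial_Xb_j|\le C .
\end{equation}
For the second bound we also used that $\ell_j(X,\zeta_j(X))$ has logarithmic derivative $O(\mu)$.

Lagrange interpolation and differentiation give
\begin{equation}\label{lag}
q=\prod_k(\eta-\zeta_k)+\sum_lb_l\ell_l,\qquad\partial_X\ell_j=-\sum_{l\ne j}\zeta_l'\,\frac{\ell_j-\ell_l}{\zeta_j-\zeta_l}.
\end{equation}
Given $v(X)$, let $U$ be the vector with components $U_j=\ell_j(X,hD_X)v$. By \eqref{lag},
\begin{equation}\label{sys}
(\LL_\tau U)_j:=U_j'-i\tau\zeta_jU_j+i\tau\sum_lb_lU_l+\sum_{l\ne j}\zeta_l'\frac{U_j-U_l}{\zeta_j-\zeta_l}=i\tau Qv .
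\end{equation}
By a count of dimensions, every solution of $\LL_\tau U=0$ arises in this way from a solution of $Qv=0$, namely $v=\sum_lU_l/\ell_l(X,\zeta_l)$. By \eqref{sep} and \eqref{b},
\begin{equation}\label{form}
\LL_\tau=\partial_X-i\tau\Xi-\mu N,\qquad\Xi=\operatorname{diag}(\xi_j),\qquad|N|\le C .
\end{equation}
Here $N$ is holomorphic for $X$ in the sectors and $|\tau-\lambda|<\lambda/2$.

\begin{proposition}\label{apriori}
There is $r_0>0$ such that, for all large $\lambda$ and all $U\in H^1_0(-r_0,r_0)$,
$$\mu\|U\|_{L^2}+\mu^{1/2}\sup|U|\le C\|\LL_\lambda U\|_{L^2}.$$
\end{proposition}

\begin{proof}
Take $r_0$ so small that the preceding constructions apply on $[-2r_0,2r_0]$, and that $|B^0(0,\re\xi_j(X),X)|\ge c$ there. Extend $U$ by zero. Use the variable $Y=\mu X$ and the operator $\LL=\mu^{-1}\LL_\lambda$. It suffices to prove
\begin{equation}\label{sup}
\sup|U|\le C\sup_{Y_0}\|\LL U\|_{L^2(Y_0,Y_0+1)} .
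\end{equation}
Indeed, apply \eqref{sup} to $e^{-\kappa|Y-Y_0|}U$ with $\kappa$ small and absorb the commutator. This gives $|U(Y_0)|^2\le C\int e^{-2\kappa|Y-Y_0|}|\LL U|^2dY$. Integrating in $Y_0$ and rescaling yields the proposition.

Suppose \eqref{sup} fails along a sequence $\lambda\to\infty$. We pass to subsequences freely. Normalize so that $\max_l\sup|U_l|=|U_j(X_0)|=1$, with $j$ fixed and $X_0$ depending on $\lambda$. The right side of \eqref{sup} then tends to $0$. Put $\eta_0=\re\xi_j(X_0)$ and
$$V(Y)=e^{-i\mu\eta_0Y}U(X_0+Y/\mu),$$
$$z_l(Y)=\mu\big(\zeta_l(X_0+Y/\mu)-\eta_0\big),\qquad\beta_l(Y)=\mu b_l(X_0+Y/\mu).$$
The $z_l$ and $\beta_l$ are uniformly Lipschitz, the $\beta_l$ are bounded, and $|z_k-z_l|\ge c$ for $k\ne l$. Furthermore
\begin{equation}\label{lim}
V_k'-iz_kV_k+i\sum_l\beta_lV_l+\sum_{l\ne k}z_l'\frac{V_k-V_l}{z_k-z_l}\longrightarrow0\quad\text{in }L^2_{\rm loc}.
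\end{equation}
In particular $V_k'-iz_kV_k$ is bounded in $L^2_{\rm loc}$. If $|\im z_j(0)|\to\infty$, then integrating this equation over a unit interval in the decaying direction gives $V_j(0)\to0$, which is false. Hence $z_j(0)$ is bounded.

Let $J\ni j$ be the set of $l$ for which $z_l(0)$ stays bounded. We may assume $|z_l(0)|\to\infty$ for all other $l$. We may also assume that all the $\beta_l$ converge locally uniformly, and likewise $z_l$ and $V_l$ for $l\in J$. For $l\in J$ the $z_l'$ then converge weakly. For $l\notin J$, dividing the equation by $z_l$ and integrating by parts shows that $V_l\to0$ weakly.

We can now pass to the limit in \eqref{lim} for $k\in J$. The limit $(V_l)_{l\in J}$ is a bounded nonzero solution on $\R$ of the homogeneous system \eqref{sys}, with $\tau=1$ and nodes $(z_l)_{l\in J}$, associated with the monic polynomial
$$q_\infty(Y,\eta)=\prod_{k\in J}(\eta-z_k)\Big(1+\sum_{l\in J}\frac{\beta_l}{\eta-z_l}\Big).$$
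So $q_\infty(Y,D_Y)v=0$ has a bounded nonzero solution.

By \eqref{lag}, $q_\infty$ is the limit of $q(X_0+Y/\mu,\eta_0+\eta/\mu)$ divided by the constants $\mu^{-n}\prod_{k\notin J}(-z_k(0))$. By Lemma \ref{blow}, the same sequence divided by $|p|$ tends to a nonzero multiple of $(p_\infty)^\natural_1$, where $p_\infty=\lim p/|p|$. The polynomial $p_\infty$ is nonzero. It is nonnegative because $a\ge0$ and $(X_0,\eta_0)$ is real. Both limits are nonzero, so they are proportional. This contradicts Lemma \ref{liou}.
\end{proof}

\section{Complex frequencies}

Two roots with contact exponent $\nu$ separate at $|X|\approx\mu^{-1/\nu}$. We first remove all coupling between them beyond that point.

\begin{lemma}\label{dec}
There are $x_1,\epsilon_1>0$ and, for large $\lambda$, a matrix $T(X,\tau)$, Lipschitz in $X\in[-x_1,x_1]$ and holomorphic in $|\tau-\lambda|<\epsilon_1\lambda$, such that $T(0,\tau)=1$, $|T^{\pm1}|\le C$ and
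$$T^{-1}\LL_\tau T=\partial_X-i\tau\Xi-\mu N^\sharp,\qquad|N^\sharp|\le C .$$
On each side of $0$ we have $N^\sharp_{jl}=0$ for $|X|\ge X(\nu_{jl})$. Here $X(\nu)=2(K_\nu/\mu)^{1/\nu}$ with constants $K_\nu\ge1$, and $X(\infty)=\infty$.
\end{lemma}

\begin{proof}
The two sides are alike, so let $X>0$. We treat the finite values $\nu$ of $\nu_{jl}$ in increasing order. At the step $\nu$ we have an operator of the form \eqref{form} in which the entries with $\nu_{jl}<\nu$ already vanish for $X\ge X(\nu_{jl})$. Its matrix $N$ is bounded and holomorphic in a region
\begin{equation}\label{reg}
X_-<|X|<r,\qquad|\arg X|<\delta,\qquad|\tau-\lambda|<\epsilon_1\lambda,
\end{equation}
where $X_-=o(\mu^{-1/\nu})$ and $r,\delta$ are independent of $\lambda$. In this region $N$ belongs to the algebra $\mathfrak A$ of matrices whose entries with $\nu_{jl}<\nu$ vanish. Write $F\in\mathfrak A$ as $F^o+F^d$, where $F^o$ keeps the entries with $\nu_{jl}=\nu$ and $F^d$ those with $\nu_{jl}>\nu$.

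We seek $S=S^o$ such that
\begin{equation}\label{ric}
S'-i\tau[\Xi,S]=\mu\mathcal F(S),\qquad\mathcal F(S)=(N+NS)^o-S(N+NS)^d .
\end{equation}
Note that $\mathcal F(S)=\mathcal F(S)^o$. If \eqref{ric} holds, conjugation by $1+S$ replaces $N$ by $(N+NS)^d$.

Use the variable $w=X^{\nu+1}$. Choose a closed triangle $\Delta\subset\{|\arg w|<\delta\}\cup\{0\}$ with a vertex at $0$, such that the positive axis enters its interior. Choose it so that none of the functions $\re(ic_{jl}w)$ with $\nu_{jl}=\nu$ is constant on a side. Each of them then attains its maximum at a single vertex $w_{jl}$, and
$$\re\big(ic_{jl}(w-w_{jl})\big)\le-2c_1|w-w_{jl}|\quad\text{on }\Delta$$
for some $c_1>0$. Shrinking $\Delta$ by a homothety does not change $c_1$. Put
$$X_*=(K/\mu)^{1/\nu},\qquad\mathcal O=\{X:X^{\nu+1}\in X_*^{\nu+1}+\Delta\},$$
with $K\ge1$ to be chosen. Take $\Delta$ and $\epsilon_1$ small, independently of $K$. For large $\lambda$, the set $\mathcal O$ then lies in the sector in \eqref{reg}, and on $\mathcal O$ we have $|X|\ge X_*$ and
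$$\big|(\tau/\lambda)X^{-\nu}(\xi_j-\xi_l)-c_{jl}\big|\le c_1 .$$

Given $f$ bounded and holomorphic, solve $S_{jl}'-i\tau(\xi_j-\xi_l)S_{jl}=\mu f$ with initial value $0$ at the vertex corresponding to $w_{jl}$. Integrate along straight segments in the $w$ plane. The propagator from $w'$ to $w$ has modulus at most $e^{-c_1\lambda|w-w'|/(\nu+1)}$, and $|dX|\le\mu|dw|/((\nu+1)K)$. Hence
$$\sup|S_{jl}|\le\frac{\mu^2}{c_1\lambda K}\sup|f|=\frac1{c_1K}\sup|f| .$$
For a large constant $K=K_\nu$, the contraction principle now solves \eqref{ric}. The solution is holomorphic in $(X,\tau)$ and satisfies $|S|\le1/2$.

On the real axis, conjugate by $1+\theta(X/X_*)S$, where $0\le\theta\le1$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The new $N$ is bounded, by \eqref{ric} and $1/X_*\le\mu$. It is unchanged for $X\le X_*$, belongs to $\mathfrak A$ for $X\ge X_*$, and equals $(N+NS)^d$ for $X\ge2X_*$.

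The last matrix is bounded and holomorphic in a region \eqref{reg} with $X_-=2X_*$ and smaller $r,\delta$. Since $X_*=o(\mu^{-1/\nu'})$ for $\nu'>\nu$, the induction continues. Let $T$ be the product of the finitely many conjugating matrices.
\end{proof}

We may assume $x_1\le r_0$.

\begin{proposition}\label{green}
After decreasing $\epsilon_1$, there is $C_0$ with the following property. For $0<x_0\le x_1$ and large $\lambda$, there is a matrix $\mathcal K(\cdot,\tau)\in L^2(-x_0,x_0)$, holomorphic in $|\tau-\lambda|<\epsilon_1\lambda$, such that
$$U(0)=\int\mathcal K\,\LL_\tau U\,dX\quad\text{for all }U\in H_0^1(-x_0,x_0),\qquad\|\mathcal K\|_{L^2}\le Ce^{C_0x_0^2|\tau-\lambda|}.$$
\end{proposition}

\begin{proof}
For large $\lambda$, $X(\nu)$ increases with $\nu$. So for each $X\ne0$ the condition $|X|<X(\nu_{jl})$ is an equivalence relation on the indices, and it becomes finer as $|X|$ grows. Let $\xi_j^\flat(X)=\xi_k(X)$, where $k$ is the least index equivalent to $j$ at $X$. Then $|\xi_j-\xi_j^\flat|\le C/\mu$. Put $\Xi^\flat=\operatorname{diag}(\xi_j^\flat)$ and
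$$\Gamma=\exp\Big(i(\tau-\lambda)\int_0^X\Xi^\flat\Big),\qquad|\Gamma^{\pm1}|\le e^{C_0x_0^2|\tau-\lambda|}.$$

If $N^\sharp_{jl}(X,\tau)\ne0$, then $\xi_j^\flat=\xi_l^\flat$ on the whole segment from $0$ to $X$. Thus $\Gamma$ commutes with $N^\sharp$, and
$$\LL^\sharp_\tau:=(T\Gamma)^{-1}\LL_\tau T\Gamma=\LL^\sharp_\lambda+\mathcal E,$$
$$\mathcal E=-i(\tau-\lambda)(\Xi-\Xi^\flat)-\mu\big(N^\sharp(X,\tau)-N^\sharp(X,\lambda)\big).$$
Cauchy's inequality in $\tau$ gives $|\mathcal E|\le C\mu|\tau-\lambda|/\lambda$ on a smaller disc.

The operator $\LL^\sharp_\lambda$ also satisfies the estimate of Proposition \ref{apriori}. Project orthogonally onto its closed range and invert. This gives a left inverse $\mathcal G:L^2\to H^1_0$ with
$$\mu\|\mathcal Gf\|_{L^2}+|(\mathcal Gf)(0)|\le C\|f\|_{L^2}.$$
For small $\epsilon_1$ we have $\|\mathcal E\mathcal G\|\le1/2$, and $\LL_\tau^\sharp=(1+\mathcal E\mathcal G)\LL^\sharp_\lambda$. Since $T\Gamma=1$ at $X=0$,
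$$U(0)=\big(\mathcal G(1+\mathcal E\mathcal G)^{-1}(T\Gamma)^{-1}\LL_\tau U\big)(0).$$
This functional of $\LL_\tau U$ defines $\mathcal K$.
\end{proof}

\section{Proof of Theorem \ref{main}: isolated zeros}

Let the origin be an isolated zero of $a$, and let $Pu$ be analytic near the origin of $\R^3$. Let $w$ be $u$ times a cut-off function. We can arrange that, for some $r_1,t_0>0$, $Pw$ is analytic near $\{|z|\le r_1\}\times[-t_0,t_0]$. By Section 2 we can also arrange that $w$ is analytic near the part of this set where $z\ne0$. It remains to prove $(0,dt)\notin WF_a(w)$.

In Section \ref{red} take $\rho^2\le t_0/100$. Choose $\chi\in C_0^\infty(|z|<r_1)$ equal to $1$ near $0$, and $x_0\le x_1$ with $C_0x_0^2\le t_0/100$. Take $\supp\chi$ and $x_0$ so small that $(s,\eta,X)\in\mathbb D/4$ whenever $z\in\supp\chi$ and $|X|\le x_0$. For such $z$ and $X$ we have $|E|\le e^{M/100}$ when $\tau\in R$, and $|E|\le1$ when $\tau\in I$. The number $\epsilon<\epsilon_1/3$ is chosen after all of these, as small as needed.

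Let $F\in\mathcal B$ depend holomorphically on $\tau$ near $R$. By \eqref{tr} and Lemma \ref{wkb},
$$\langle\hat w,\chi(F-r)E\rangle=2h\langle\widehat{Pw},\chi BE\rangle-\frac1{2h}\langle\hat w,[H,\chi]BE\rangle-\langle\hat w,\chi\mathcal RE\rangle .$$
Lemma \ref{good} applies to the first two terms, since $d\chi$ vanishes near $z=0$. The third is $\lesssim e^{-c\lambda}\|F\|\le e^{-M}\|F\|$ on $I$. Hence, uniformly for $|X|\le x_0$,
\begin{equation}\label{mod}
[\langle\hat w,\chi(F-r)E\rangle]\lesssim e^{-M/5}\sup_R\|F\| .
\end{equation}

Put $v(X,\tau)=\langle\hat w,\chi E\rangle$, and let $U$ be the associated vector. Taking $F=\eta^n$ in \eqref{mod} and using \eqref{sys}, we get $[\LL_\tau U(X)]\lesssim e^{-M/5}$.

We also have $[U(X)]\lesssim e^{-M/5}$ for $x_0/2\le|X|\le x_0$. To see this, write $\chi=\chi_1+\chi_2$, with $\chi_1$ supported in $|z|\le x_0/4$ and $\chi_2$ vanishing near $0$. On $\supp\chi_1$ we have $|E|\le e^{-\lambda x_0^2/64}\le e^{-M}$ for $\tau\in I$. To the part containing $\chi_2$ we apply Lemma \ref{good}. Derivatives in $X$ cost only powers of $\lambda$.

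Take $\theta\in C_0^\infty(-x_0,x_0)$ equal to $1$ on $[-x_0/2,x_0/2]$. Proposition \ref{green} gives
$$U(0)=\int\mathcal K\,(\theta\LL_\tau U+\theta'U)\,dX .$$
Cauchy's formula on $|\tau-\lambda|=2\epsilon\lambda$ shows that $\int\sup_R|\mathcal K|\,dX\le Ce^{M/50}$. So $[U(0)]\lesssim e^{-M/6}$. At $X=0$ the nodes are $jc_0/\mu$, and interpolation gives
\begin{equation}\label{data}
[(hD_X)^jv(0)]\lesssim e^{-M/6},\qquad0\le j<n .
\end{equation}

Now let $F$ be arbitrary again. By \eqref{herm}, at $X=0$ the function $rE$ is a combination of the $(hD_X)^jE$ with $j<n$. The coefficients are holomorphic in $\tau$ and are $O(\|F\|)$. So \eqref{mod} and \eqref{data} yield
$$[\langle\hat w,\chi FE|_{X=0}\rangle]\lesssim e^{-M/6}\sup_R\|F\| .$$
Choose
$$F=\exp\big((\tau-\lambda)s^2/2+\lambda(-\kappa(\eta+is)^2+\omega_1s+\omega_2(\eta+is))\big).$$
For $\kappa>0$ and $\omega\in\C^2$ small, $\|F\|\le e^{M/50}$ on $R$. At $X=0$, $FE$ is the function $\Theta$ of Lemma \ref{fbi} with $\kappa_1=1/2$ and $\kappa_2=\kappa$. That lemma gives $(0,dt)\notin WF_a(w)$, so $u$ is analytic near the origin. \qed

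\section{Proof of Theorem \ref{main}: non-isolated zeros}\label{nec}

Suppose that $a$ has a non-isolated zero and does not vanish identically near it. Then one of the Puiseux roots at that zero is real on one side, since its imaginary part vanishes along a sequence $X\to0$. Move the origin to a nearby point of its graph. There $a=e\,(y-\gamma(x))^n$, with a new $n$, a unit $e$, and $\gamma$ real valued and analytic. Thus $\Xi=\gamma$ is a real scalar in \eqref{form}.

Take $\tau=\lambda$ and fix a small $x_0$. Let the row vector $Z$ solve
$$Z'=-i\lambda\gamma Z-\mu ZN,\qquad Z(0)=(1,0,\dots,0),$$
and put $k=\sum_jZ_j$. Then $|Z|\le e^{C\mu|X|}$. By \eqref{sys}, $(ZU)'=i\lambda kQv$ whenever $U$ is associated with $v$. Define
$$\psi_\lambda(x,y)=\mu\int_{-x_0}^{x_0}k(X)B^0E\,dX .$$
By \eqref{HQ}, $H\psi_\lambda$ consists of boundary terms at $X=\pm x_0$ and an integral containing $\mathcal R$. Both are $O(e^{-c\lambda})$ on a small fixed complex neighborhood of $0$. On a real neighborhood of $0$, each derivative of $\psi_\lambda$ is $\lesssim e^{C_1\mu}$, with $C_1$ independent of the derivative.

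The functions $k(Y/\mu)$ are locally equicontinuous, are $O(e^{C|Y|})$, and equal $1$ at $0$. Along a sequence $\lambda_j$ with $\lambda_{j+1}\ge2\lambda_j$, they converge to some $k_\infty\not\equiv0$, and $B^0(0)\to b\ne0$. By dominated convergence,
$$\psi_{\lambda_j}(z/\mu_j)\to b\int k_\infty(Y)e^{-(x-Y)^2/2+iYy}\,dY\not\equiv0 .$$
So there are points $z_j\to0$ with $|\psi_{\lambda_j}(z_j)|\ge c$ for large $j$. Set
$$u=\sum_je^{-(C_1+1)\mu_j}e^{i\lambda_jt}\,\overline{\psi_{\lambda_j}(z)} .$$
This function is smooth near $0$. Since $P=P^*$, conjugating \eqref{tr} gives $P(e^{i\lambda t}\bar\psi)=\frac14\lambda^2e^{i\lambda t}\overline{H\psi}$. So the series for $Pu$ converges on a complex neighborhood of $0$, and $Pu$ is analytic.

Suppose $u\in G^s$ near $0$, with $1<s<2$. Take $\theta(t)\in G^s$ with small support and integral $1$. Then
$$\int u(z_j,t)\theta(t)e^{-i\lambda_jt}dt=O\big(e^{-c\lambda_j^{1/s}}\big).$$
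The terms of the series other than the $j$th together contribute an amount of the same order, because their frequencies differ from $\lambda_j$ by at least $\lambda_j/2$. But the $j$th term contributes at least $ce^{-(C_1+1)\lambda_j^{1/2}}$ in modulus. This is a contradiction.

Finally, suppose $a\equiv0$ near the origin. In the original coordinates take $u=\sum_je^{-\mu_j}e^{i\lambda_j(t+i|z|^2)}$ with $\lambda_j=2^j$. Then $u$ is smooth, $\bar Lu=0$, and the same argument applies. \qed

\section{Proof of Theorem \ref{finite}}

By Section 2, only the covectors $\pm dt$ over $z=0$ need to be considered. Reversing $t$ changes the sign of $\phi$. So it suffices to treat $+dt$, assuming only that $\Delta\phi\ne0$ for $z\ne0$. Choose $w,t_0,r_1$ as in Section 6.

Put $Z_\tau=\partial_z+\tau\phi_z$ and $Z_\tau^+=-\partial_{\bar z}+\tau\phi_{\bar z}$. Then
$${}^tP(e^{-i\tau t}v)=e^{-i\tau t}H_\tau v,\qquad H_\tau=Z_\tau^+Z_\tau+Z_\tau aZ_\tau^+ .$$
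We claim that, for $v\in C_0^\infty(\R^2)$,
\begin{equation}\label{coer}
\|v\|^2\lesssim\mathcal Q_\lambda(v):=\|Z_\lambda v\|^2+\sum_j\|g_jZ_\lambda^+v\|^2 .
\end{equation}
By homogeneity it is enough to prove this for $\lambda=1$. We have $[Z_1,Z_1^+]=\frac12\Delta\phi$. For $|z|\ge1$, both $a$ and $|\Delta\phi|$ are bounded below. Apply the commutator identity to $v$ cut off to $|z|\ge\varrho$, with a cut-off function of gradient $O(1/\varrho)$. For large $\varrho$ this gives
$$\|v\|^2\le C\mathcal Q_1(v)+C\|v\|^2_{L^2(|z|\le2\varrho)}.$$
If \eqref{coer} failed, ellipticity of $Z_1$ and Rellich's theorem would produce $v\ne0$ in $L^2$ with $Z_1v=Z_1^+v=0$ for $z\ne0$. Then $v\Delta\phi=0$ for $z\ne0$, which is impossible.

For $\tau$ near $R$ let $\vartheta=(\tau/\lambda)^{1/(2m)}=1+O(\epsilon)$, and let $k_j=\deg g_j$. Define
$$H^\vartheta=Z_\lambda^+Z_\lambda+\sum_j\vartheta^{-2k_j}Z_\lambda|g_j|^2Z_\lambda^+ .$$
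Here $\vartheta z$ will mean $(\vartheta x,\vartheta y)\in\C^2$. If $K_1$ is holomorphic in $(x,y)$, homogeneity gives
\begin{equation}\label{dil}
H_\tau\big(K_1(\vartheta z)\big)=\vartheta^2(H^\vartheta K_1)(\vartheta z).
\end{equation}

For small $\epsilon$ we have $\re(H^\vartheta v,v)\ge\frac12\mathcal Q_\lambda(v)$. Take $\Theta$ as in Lemma \ref{fbi}, with $\kappa_1=\kappa_2=\kappa$. By \eqref{coer} and the Lax--Milgram lemma, there is a solution of
$$H^\vartheta K_1=\vartheta^{-2}\Theta(\cdot/\vartheta),\qquad\|K_1\|_{L^2(\R^2)}\lesssim e^{C\lambda|\omega|^2/\kappa},$$
which depends holomorphically on $\tau$.

We must continue $K_1$ to complex points. Write
$$-4H^\vartheta=(1+a_\vartheta)\Delta+\lambda f_1\cdot\nabla+\lambda^2f_0,$$
where $a_\vartheta,f_1,f_0$ are polynomials with bounded degrees and coefficients, and $\re a_\vartheta\ge0$ on $\R^2$. The function $W=K_1(z)e^{\lambda(t_1+it_2)}$ satisfies
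$$\big((1+a_\vartheta)\Delta_z+C_2\Delta_{t_1,t_2}+f_1\cdot\nabla_z\partial_{t_1}+f_0\partial_{t_1}^2\big)W=-4\vartheta^{-2}\Theta(z/\vartheta)e^{\lambda(t_1+it_2)} .$$
For a large constant $C_2$ this equation is uniformly elliptic on $|z|\le2$.

We use the interior analytic estimate for elliptic equations \cite{MN}, in the following form. Suppose the coefficients are uniformly elliptic, and holomorphic and bounded on a fixed complex neighborhood. Then a solution on a real ball of small radius $\varrho$ extends holomorphically to the concentric complex ball of radius $c\varrho$, with $c$ independent of $\varrho$. The extension is bounded by $C_\varrho$ times the sum of its $L^2$ norm and the supremum of the right side on the complex ball of radius $\varrho$.

Apply this with $\varrho=C\epsilon r$, where $r\le\min(1,r_1)$. It follows that $K(z,\tau)=K_1(\vartheta z)$ is defined for $|z|\le r$. It is holomorphic in $\tau$, because the extensions are uniformly bounded and their restrictions to real points are holomorphic in $\tau$. For every $d$,
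$$\|K\|_{C^d(|z|\le r)}\lesssim\exp C\lambda\big(\epsilon r+\kappa+|\omega|+|\omega|^2/\kappa\big),$$
where the $C$ in the exponent is independent of $r,\epsilon,\kappa,\omega$. By \eqref{dil}, $H_\tau K=\Theta$ for $|z|\le r$.

Choose $r$ with $Cr\le t_0/16$, and $\chi\in C_0^\infty(|z|<r)$ equal to $1$ near $0$. Then choose $\epsilon$, $\kappa$ and $\omega$ small, in this order. The last bound becomes $e^{M/8}$. Since
$$\langle\hat w,\chi\Theta\rangle=\langle\widehat{Pw},\chi K\rangle-\langle\hat w,[H_\tau,\chi]K\rangle,$$
Lemma \ref{good} gives $[\langle\hat w,\chi\Theta\rangle]\lesssim e^{-M/8}$. Lemma \ref{fbi} completes the proof. \qed

\end{document}
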